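\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ms}[1]{\mathsf{#1}}

\title{Integrality and Positivity Results for Spin Kerov Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto wrote the normalized spin characters of symmetric groups as polynomials with rational coefficients in even free cumulants of double diagrams, and conjectured that the coefficients are nonnegative integers. We prove that they are integers. We prove that they are positive for all monomials whose genus is at most a fixed multiple of the cycle length $k$, and hence for all but a proportion $O(e^{-c\sqrt k})$ of the monomials. We also prove nonnegativity of all quadratic terms, and positivity for each fixed monomial when $k$ is large. Nonnegativity of the remaining coefficients is left open.
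\end{abstract}

\section{Introduction}

\subsection{Kerov polynomials}

For a partition $\lambda$ of $n$, let $\mathrm{Ch}_k(\lambda)$ be $n(n-1)\cdots(n-k+1)$ times the character ratio of the corresponding irreducible representation of $S_n$ at a $k$-cycle. Let $R_j(\lambda)$ be the free cumulants of the transition measure of $\lambda$. The \emph{Kerov polynomial} $K_k$ is defined by $\mathrm{Ch}_k=K_k(R_2,R_3,\dots)$. It has integer coefficients, and if $R_j$ is given weight $j$, then the monomials of $K_k-R_{k+1}$ have weights $k-1,k-3,\dots$, see \cite{Biane}. F\'eray \cite{Feray} proved that the coefficients are nonnegative. Do{\l}\k{e}ga, F\'eray and \'Sniady \cite{DFS} identified them as numbers of factorizations of a cycle.

\subsection{Spin Kerov polynomials}

From now on $k$ is odd. Let $\mathfrak p_k$ be Ivanov's normalized spin character, a function on strict partitions, normalized as in \cite{M}. Let $D(\lambda)$ be the double diagram of a strict partition $\lambda$, and put $\mathfrak R_{2j}(\lambda)=\frac12R_{2j}(D(\lambda))$. Matsumoto \cite[Theorem~1.4]{M} proved that
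\[
\mathfrak p_k=K_k^{\spin}(\mathfrak R_2,\mathfrak R_4,\dots,\mathfrak R_{k+1})
\]
for a polynomial $K_k^{\spin}$ with \emph{rational} coefficients. His \emph{spin Kerov conjecture} \cite[Conjecture~1.6]{M} says that these are nonnegative integers.

\subsection{Results}

Let $\mu$ be a nonempty partition into even parts, and let $m=\ell(\mu)$ be its length. Write $R_\mu=\prod_iR_{\mu_i}$ and $\mathfrak R_\mu=\prod_i\mathfrak R_{\mu_i}$. We define two coefficients and the \emph{genus} $g$ by
\[
\kappa_k(\mu)=[R_\mu]K_k,\qquad \kappa_k^{\spin}(\mu)=[\mathfrak R_\mu]K_k^{\spin},\qquad |\mu|=k+1-2g .
\]

\begin{Theorem}\label{thm:exact}
The following hold for all $k$ and $\mu$.
\begin{enumerate}
\item[\rm(i)] $\kappa_k^{\spin}(\mu)$ is an integer divisible by $2^{m-1}$.
\item[\rm(ii)] If $m=1$ or $g\le1$, then $\kappa_k^{\spin}(\mu)=2^{m-1}\kappa_k(\mu)$.
\item[\rm(iii)] If $m=2$, then $\kappa_k^{\spin}(\mu)\ge2\kappa_k(\mu)\ge0$.
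\end{enumerate}
\end{Theorem}

Part (i) settles the integrality half of the conjecture, and part (ii) confirms the two coincidences observed in \cite[Section~1.5]{M}. Our main theorem places no restriction on the number or the sizes of the parts of $\mu$.

\begin{Theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. If $1\le g\le ck$, then $\kappa_k(\mu)$ and $\kappa_k^{\spin}(\mu)$ are positive, and
\[
\left|\frac{\kappa_k^{\spin}(\mu)}{2^{m-1}\kappa_k(\mu)}-1\right|\le C\,\frac gk .
\]
\end{Theorem}

The number of $\mu$ of size $2n$ is the number of partitions of $n$, which is $\exp\big((\pi\sqrt{2/3}+o(1))\sqrt n\big)$. Since $g>ck$ forces $|\mu|<(1-2c)k+1$, we obtain the following.

\begin{Corollary}
There is $c'>0$ such that, among the $\mu$ with $|\mu|\le k-1$, the proportion for which $\kappa_k^{\spin}(\mu)$ is not a positive integer is $O(e^{-c'\sqrt k})$.
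\end{Corollary}

At the other end of the range of genera, positivity holds with a different ratio.

\begin{Theorem}\label{thm:fixed}
Fix $\mu$. Then $\kappa_k^{\spin}(\mu)>0$ for all large $k$, and $\kappa_k^{\spin}(\mu)/\kappa_k(\mu)\to4^{m-1}$ as $k\to\infty$.
\end{Theorem}

\begin{Example}
The tables in \cite{M} give $\kappa_k^{\spin}(2,2)/\kappa_k(2,2)=\frac{10}{5},\frac{560}{224},\frac{41628}{14580}$ for $k=5,7,9$. They also give $\kappa_9^{\spin}(2,2,2)=9120<9600=4\kappa_9(2,2,2)$. So the inequality $\kappa_k^{\spin}\ge2^{m-1}\kappa_k$ fails for $m=3$.
\end{Example}

\subsection{Discussion and outline}

We do not prove the whole conjecture. The coefficients not covered all have $m\ge3$, $g\ge2$ and $g>ck$. Our constant $c$ is small and we do not compute it, and Theorem~\ref{thm:fixed} is not uniform in $\mu$.

The closest earlier work after \cite{M} is that of Matsumoto and \'Sniady \cite{MS}, who proved
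\begin{equation}\label{eq:MS}
2\,\mathfrak p_k(\lambda)=\mathrm{Ch}_k(D(\lambda)).
\end{equation}
They also announced a sequel on spin Kerov polynomials, which we have not seen. By \eqref{eq:MS}, one obtains $K_k^{\spin}$ from $K_k$ by eliminating the odd cumulants. In Section~\ref{sec:prelim} this quickly gives Theorem~\ref{thm:exact}(i) and~(ii). The elimination creates negative terms, so positivity does not follow from F\'eray's theorem.

In Section~\ref{sec:quadratic} we treat quadratic terms, using \cite{DFS} and the tree model of Chapuy, F\'eray and Fusy \cite{CFF}. Sections~\ref{sec:mainterm} and~\ref{sec:error} prove Theorem~\ref{thm:main}. Like the genus expansions of ordinary Kerov polynomials in \cite{Biane2,DS,GR}, the proof starts from the Frobenius formula. We use a different change of variable, given by a logarithmic mean. It makes the main term a sum of nonnegative contributions and gives estimates uniform in $g$ and $\mu$. Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed} by singularity analysis.

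\section{Preliminary}\label{sec:prelim}

\subsection{The Frobenius formula}

Let $H(z)=z+O(z^{-1})$ be the compositional inverse of $u+\sum_{a\ge1}R_{a+1}u^{-a}$. When the $R_j$ are the free cumulants of a diagram, $1/H$ is the Cauchy transform of its transition measure. The Frobenius formula \cite{Biane} reads
\begin{equation}\label{eq:Frob}
K_k=-\frac1k[z^{-1}]\,H(z)H(z+1)\cdots H(z+k-1).
\end{equation}
All series are formal expansions at infinity. The functional $[z^{-1}]$ is invariant under translations of $z$ and vanishes on derivatives.

\subsection{Odd cumulants of double diagrams}

By \cite[Corollary~3.7]{M}, the functions $R_{2j}(D(\cdot))$ are algebraically independent, and every $R_n(D(\cdot))$ is a polynomial $\omega_n$ in them. Put $\bA=\mathbb R[R_2,R_4,\dots]$, so that $\omega_n\in\bA$, with $\omega_n=R_n$ for even $n$. Define
\[
Z_0(u)=u+\sum_{a\ \mathrm{odd}}R_{a+1}u^{-a},\qquad Z_1(u)=u+\sum_{a\ge1}\omega_{a+1}u^{-a}.
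\]
For $t\in\{0,1\}$, let $H_t$ be the inverse of $Z_t$, and let $F_{k,t}\in\bA$ be the right side of \eqref{eq:Frob} with $H=H_t$. By \eqref{eq:MS},
\begin{equation}\label{eq:coeff}
\kappa_k(\mu)=[R_\mu]F_{k,0},\qquad \kappa_k^{\spin}(\mu)=2^{m-1}[R_\mu]F_{k,1}.
\end{equation}

The series $H_t(z)/z$ is invariant under $z\mapsto t-z$. For $t=0$ this holds because $Z_0$ is odd. For $t=1$, \cite[Proposition~3.8]{M} says that its value at $D(\lambda)$ is $\Phi(z)/\Phi(z-1)$, where $\Phi(z)=\prod_i\frac{z+\lambda_i}{z-\lambda_i}=1/\Phi(-z)$. In terms of $X(u)=Z_1(u)/u$, the invariance for $t=1$ becomes
\begin{equation}\label{eq:sym}
X\big(1/X(u)-u\big)=X(u).
\end{equation}

\begin{Lemma}\label{lem:odd}
For odd $n\ge3$, the polynomial $\omega_n$ has integer coefficients, no constant term, and weight at most $n-1$.
\end{Lemma}

\begin{proof}
The constant term vanishes by evaluation at the empty partition. For the rest we use induction on $n$. Call a series $\sum_j f_ju^{-j}$ \emph{good up to $N$} if, for $j\le N$, the polynomial $f_j$ has integer coefficients and weight at most $j$. Put $\tau=u^{-1}(u-1/X)^{-1}$. By induction, $X$ and $u^2\tau=1+O(u^{-1})$ are good up to $n-1$. So we can successively choose integral polynomials $f_i$ of weight at most $2i$ such that
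\[
X-1-\sum_{0<2i<n}f_i\tau^i
\]
has no term $u^{-2i}$ with $2i<n$.

By \eqref{eq:sym}, this series is invariant under the involution $u\mapsto1/X(u)-u=-u+O(1)$. A nonzero invariant series has an even leading exponent, so the series is $O(u^{-n-1})$. Each $f_i\tau^i$ is good up to $n$, hence so is $X$. Finally, all weights in $\bA$ are even.
\end{proof}

\begin{Example}
We have $\omega_3=R_2$ and $\omega_5=2R_4-R_2^2-R_2$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i) and (ii)]
The polynomial $F_{k,1}$ arises from $K_k$ by the substitution $R_n\mapsto\omega_n$. So (i) follows from Lemma~\ref{lem:odd} and \eqref{eq:coeff}. The monomials of $K_k$ have even weight, so one that contains an odd cumulant contains at least two. After the substitution it produces only monomials with at least two factors and of weight at most $k-3$. This proves (ii).
\end{proof}

\section{Quadratic terms}\label{sec:quadratic}

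\subsection{An integral formula}

Let $K_k^{(2)}$ be the sum of the terms of $K_k$ with two factors. Put
\[
r(\theta)=\sum_{a\ge1}R_{a+1}\frac{\theta^a}{a!},\qquad \phi(s)=2\operatorname{artanh}\frac s2=\sum_{n\ \mathrm{odd}}2^{1-n}\frac{s^n}n .
\]
For power series $f_1,f_2$, define a power series in $s_1,s_2,s_3$ by termwise integration:
\[
Q(f_1,f_2)=\iint f_1'(\theta_1)f_2'(\theta_2)\,d\theta_1d\theta_2 .
\]
The domain is $\theta_1\ge\phi(s_1)$, $\theta_2\ge\phi(s_2)$, $\theta_1+\theta_2\le\phi(s)$, where $s=s_1+s_2+s_3$.

\begin{Lemma}\label{lem:quad}
$K_k^{(2)}$ is a finite linear combination, with nonnegative real weights, of coefficients of $Q(r,r)$.
\end{Lemma}

\begin{proof}
Factorizations of a $k$-cycle into two permutations correspond to rooted one-face bipartite maps with $k$ edges and a black root vertex. In this language, \cite[Theorem~1.4]{DFS} says that $K_k^{(2)}$ is the sum of
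\[
q(i,j,l)=\sum_{n=1}^{l-1}R_{i+n+1}R_{j+l-n+1}
\]
over such maps with two black vertices. Here $i,j,l$ count the white vertices adjacent to the first black vertex only, to the second only, and to both. (The quadratic case is due to F\'eray \cite{Feray}.)

By \cite[Theorem~5]{CFF}, a function of the underlying graph may be summed over rooted one-face maps with $k$ edges as follows. Take a rooted plane tree with $k$ edges and a permutation of its vertices whose cycles have odd length. Merge the vertices in each cycle, and give weight $2^{1-n}$ to each cycle of length $n$. The resulting graph is bipartite exactly when the permutation preserves colours.

Fix the tree and its two black cycles, and let $i,j,l$ count the white vertices of the tree of the three types. A white cycle has the first (second) type if all its elements do, and has the third type otherwise. By the exponential formula, the weighted sum of $q$ over the permutations of the white vertices is $i!\,j!\,l!$ times the coefficient of $s_1^is_2^js_3^l$ in
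\[
\sum_{i',j',l'}q(i',j',l')\,\frac{\phi(s_1)^{i'}\,\phi(s_2)^{j'}\,\big(\phi(s)-\phi(s_1)-\phi(s_2)\big)^{l'}}{i'!\,j'!\,l'!}.
\]
Expanding $r'(\theta_1)$ at $\phi(s_1)$ and $r'(\theta_2)$ at $\phi(s_2)$, and using the beta integral, we see that this series is $Q(r,r)$.
\end{proof}

\begin{Lemma}\label{lem:tanh}
Let $y=2\tanh(\theta/2)$. For $i,j\ge1$, the series $Q(y^i,y^j)$ has nonnegative coefficients.
\end{Lemma}

\begin{proof}
Take $s_1,s_2,s_3$ small and positive. In the variables $y_1,y_2$, the domain is $y_1\ge s_1$, $y_2\ge s_2$, $y_1+y_2\le s(1+y_1y_2/4)$. Put $y_1=s_1+\alpha w$ and $y_2=s_2+(1-\alpha)w$. Then
\[
Q(y^i,y^j)=ij\int_0^1\!\!\int_0^{w_*}y_1^{i-1}y_2^{j-1}\,w\,dw\,d\alpha,
\]
where $w_*$ is the small solution of $w_*=s_3+\frac s4(s_1+\alpha w_*)(s_2+(1-\alpha)w_*)$. Iteration shows that $w_*$ has nonnegative coefficients in $s_1,s_2,s_3$ for $0\le\alpha\le1$.
\end{proof}

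\subsection{Proof of Theorem~\ref{thm:exact}(iii)}

Let $r_0$ be the part of $r$ containing the even cumulants. Let $r_1$ be obtained from $r$ by replacing each $R_n$ with the linear part of $\omega_n$. Modulo products of cumulants, we have $r_1(\theta)=[u^{-1}]e^{\theta u}X(u)$, and \eqref{eq:sym} reads $X(1-u)=X(u)$. Hence $r_1(\theta)=-e^\theta r_1(-\theta)$. The odd part of $r_1$ is $r_0$, so
\[
r_1-r_0=\tanh(\theta/2)\,r_0(\theta)=\tfrac12\,y\,r_0(\phi(y)).
\]
This series has nonnegative coefficients in $y,R_2,R_4,\dots$.

No monomial of $K_k$ contains exactly one odd cumulant. By Lemma~\ref{lem:quad}, the quadratic part of $F_{k,1}-F_{k,0}$ is therefore a nonnegative combination of coefficients of $Q(r_1-r_0,r_1-r_0)$. Lemma~\ref{lem:tanh} and \eqref{eq:coeff} finish the proof. \qed

\section{The main term}\label{sec:mainterm}

In Sections~\ref{sec:mainterm} and~\ref{sec:error}, the index $a$ runs over the odd positive integers, and we fix $k,\mu$ with $1\le g\le k/48$.

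For series in one variable $x$ over $\bA$, the symbols $\le$ and $|\cdot|$ refer to the real coefficients of the monomials $R_\nu x^n$. The \emph{excess} of such a monomial is $n-|\nu|$. Let $\cO$ be the ring of series all of whose monomials have nonnegative excess. We use the same conventions with $u^{-1}$ in place of $x$.

\subsection{A change of variable}

Put $z_\pm=z\pm k/2$ and $u_\pm=H_0(z_\pm)$. We shall approximate the product in \eqref{eq:Frob} by $e^L$, where
\[
L=\int_{z_-}^{z_+}\log H_0(y)\,dy .
\]
Define
\[
\Theta=\frac{dL}{dz}=\log\frac{u_+}{u_-},\qquad v=u_+-u_-,\qquad x=\frac\Theta v=z^{-1}+\cdots .
\]
Thus $1/x$ is the logarithmic mean of $u_+$ and $u_-$. We take $x$ as the new variable. The substitution $z\mapsto-z$ sends $u_\pm$ to $-u_\mp$ and changes the signs of $x$ and $\Theta$. We need the functions
\[
p(\Theta)=\frac{e^\Theta-1}\Theta,\qquad \gamma=\frac\Theta2\coth\frac\Theta2-1,\qquad h=\gamma-\log\frac{\sinh(\Theta/2)}{\Theta/2}.
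\]
They satisfy
\begin{equation}\label{eq:upm}
u_\pm^{-1}=x\,p(\mp\Theta),\qquad \Theta\,p'/p=\Theta/2+\gamma .
\end{equation}
Write $p^a=\sum_n\pi_{a,n}\Theta^n=p_a^{\rm ev}+p_a^{\rm od}$, separating even and odd powers. All $\pi_{a,n}$ are positive. The difference and the sum of the equations $z_\pm=Z_0(u_\pm)$ give
\begin{gather}
v=kV,\quad \Theta=kxV,\qquad\text{where}\quad V=\frac1{1-\rho},\quad \rho=\sum_aR_{a+1}x^{a+1}\frac{2p_a^{\rm od}}\Theta,\label{eq:Theta}\\
xz=1+\gamma+\bar\rho,\qquad\text{where}\quad \bar\rho=\sum_aR_{a+1}x^{a+1}p_a^{\rm ev}.\label{eq:xz}
\end{gather}
Iterating \eqref{eq:Theta} shows that $\Theta,\rho,V$ are nonnegative elements of $\cO$. The series $\rho$ and $V$ are even in $x$, and $\Theta$ has excess at least $1$. We often use $V=1+\rho V$, which gives $1\le V$ and $\rho V\le V$. Put
\[
Y=V\Theta^2,\qquad E=\sum_aR_{a+1}x^{a+1}\,\frac2a\sum_{n\ge3\ \mathrm{odd}}(n-1)\pi_{a,n}\Theta^{n-3}\ \ge0 .
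\]

\begin{Lemma}\label{lem:W}
We have $e^L=x^{-k}W$, where $W=\exp(kh+kYE)$.
\end{Lemma}

\begin{proof}
Integrating $L=\int_{u_-}^{u_+}\log u\,dZ_0(u)$ by parts gives
\[
L=z\Theta+\frac k2\log(u_+u_-)-v-\sum_a\frac2aR_{a+1}x^ap_a^{\rm od}.
\]
By \eqref{eq:xz}, $z\Theta-v=v\gamma+\Theta\bar\rho/x$. By \eqref{eq:Theta}, $v=k+2\sum_aR_{a+1}x^ap_a^{\rm od}$. With \eqref{eq:upm} we get
\[
L+k\log x=kh+\sum_aR_{a+1}x^a\Big(2\gamma p_a^{\rm od}+\Theta p_a^{\rm ev}-\frac2ap_a^{\rm od}\Big).
\]
By the second identity in \eqref{eq:upm}, the bracket equals $\frac2a(\Theta\partial_\Theta-1)p_a^{\rm od}$. So the sum over $a$ is $\Theta^3E/x=kYE$.
\end{proof}

\subsection{Coefficientwise inequalities}

\begin{Lemma}\label{lem:rho}
We have $\bar\rho\le(1+\Theta^2)\rho$ and $\rho\le12(1+\Theta^2)E$.
\end{Lemma}

\begin{proof}
Fix $a$. Then $\pi_n:=\pi_{a,n}=\mathbb E[U^n]/n!$, where $U$ is a sum of $a$ independent uniform variables on $[0,1]$. We have $\pi_0\le a=2\pi_1$. For $n\ge1$, separating the cases $U\le2n$ and $U>2n$ gives $\pi_n\le2\pi_{n-1}+2\pi_{n+1}$. This proves the first inequality.

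Next, $\mathbb E[U^{n+2}]\ge\mathbb E[U^n]\,\mathbb E[U^2]\ge\frac{a^2}4\mathbb E[U^n]$. For odd $n$ it follows that
\[
\frac{n+1}a\pi_{n+2}+\frac{n-1}a\pi_n\ge\Big(\frac a{4(n+2)}+\frac{n-1}a\Big)\pi_n\ge\frac{\pi_n}{12},
\]
where for $n\ge3$ we used the inequality of arithmetic and geometric means. Comparing the terms $R_{a+1}x^{a+1}\Theta^{n-1}$ gives the second inequality.
\end{proof}

The next lemma is the source of the small parameter $g/k$.

\begin{Lemma}\label{lem:small}
Put $W_*=(W-1)/\Theta^2$. Modulo monomials of excess at least $2g$, we have
\[
W\ge0,\qquad VW\le\frac{72g}kW_*,\qquad YW\le\frac{72g}kW,
\]
and $W_*$ is at least a positive multiple of $\Theta^{2g-2}$.
\end{Lemma}

\begin{proof}
In terms of Bernoulli numbers, $h=\sum_{i\ge1}h_i\Theta^{2i}$ with $h_i=(1-\frac1{2i})B_{2i}/(2i)!$. So $h_1=\frac1{24}$ and $|h_i|\le4(2\pi)^{-2i}$, whence $\sum_{i\ge2}i|h_i|<\frac1{48}$. Write $e^{kh}=\sum_j\eta_j\Theta^{2j}$. From $j\eta_j=k\sum_iih_i\eta_{j-i}$ we get by induction
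\[
\eta_j\ge\frac k{48j}\eta_{j-1}\ge\eta_{j-1}>0\qquad(1\le j\le g).
\]
Now $W=\sum_{i,j} w_{ij}$, where $w_{ij}=\eta_j\Theta^{2j}(kYE)^i/i!$ has excess at least $2(i+j)$. Only the terms with $i+j<g$ matter in $W$, and only those with $i+j\le g$ matter in $W_*$. All of these are nonnegative, which gives the first and last claims.

For $i+j<g$ we have
\[
w_{ij}\le\frac{48g}k\,\frac{w_{i,j+1}}{\Theta^2},\qquad VE\,w_{ij}\le\frac gk\,\frac{w_{i+1,j}}{\Theta^2}.
\]
Thus $W\le\frac{48g}kW_*$ and $VEW\le\frac gkW_*$. In particular $\Theta^2W\le\Theta^2W_*\le W$. By Lemma~\ref{lem:rho},
\[
VW=W+V\rho W\le W+24VEW\le\frac{72g}kW_* .
\]
Multiplying by $\Theta^2$ gives the bound for $YW$.
\end{proof}

\subsection{A positive functional}

Put $\nabla=-d/dz$ and $\cD=x\,d/dx$. For a Laurent series $q$ in $x$, define
\begin{equation}\label{eq:Lambda}
\Lambda(q)=[R_\mu z^{-1}]\,e^L\Theta q=[R_\mu z^{-1}]\,e^L\nabla q=[R_\mu x^k]\,W\cD q .
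\end{equation}
The second equality is integration by parts, and the third is the change of variable from $z$ to $x$. The monomial $R_\mu x^k$ has excess $2g-1$. So Lemma~\ref{lem:small} gives $\Lambda(q)\ge0$ for $0\le q\in\cO$. Since $W$ is even and $k$ is odd, $\Lambda$ vanishes on even series.

Our main term is $M=-[R_\mu z^{-1}]e^L=-\Lambda(1/\Theta)$. Using $W=1+\Theta^2W_*$ and $1/\Theta=(1-\rho)/(kx)$, we find
\begin{equation}\label{eq:M}
M=[R_\mu x^{k+1}]\rho+[R_\mu x^k]W_*\cD\Theta\ \ge\ [R_\mu x^k]W_*\cD\Theta\ >\ 0 .
\end{equation}
The strict inequality follows from Lemma~\ref{lem:small} and $\cD\Theta\ge\Theta\ge kx/(1-\sum_aaR_{a+1}x^{a+1})$.

For $f,\bar f\in\cO$ with $\bar f\ge0$, write $f\lesssim\bar f$ if
\[
\Lambda(|f|\,q)\le\Lambda(\bar fq)\qquad\text{for all }0\le q\in\cO .
\]
This relation is implied by $|f|\le\bar f$. It is transitive, and it is compatible with products and with $x$-adically convergent sums.

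\begin{Lemma}\label{lem:ibp}
Put $\widetilde\nabla f=\Theta^{-1}\nabla(\Theta f)$. For $0\le f\in\cO$ we have $0\le\nabla f\le\widetilde\nabla f\lesssim\Theta f$. Moreover $0\le V\nabla\log x\le\widetilde\nabla1$.
\end{Lemma}

\begin{proof}
Differentiating $x=(\log u_+-\log u_-)/(u_+-u_-)$ shows that $\nabla x$ is twice the even part of
\[
x^2\,\frac{e^\Theta-1-\Theta}{\Theta^2}\cdot\frac1{1-\sum_aaR_{a+1}u_-^{-a-1}} .
\]
Hence $0\le\nabla\log x\in\cO$, and $\nabla f=(\nabla\log x)\,\cD f\ge0$. By \eqref{eq:Theta} and $\cD\rho\ge\rho$,
\[
\widetilde\nabla1=\nabla\log\Theta=(1+V\cD\rho)\nabla\log x\ge V\nabla\log x .
\]
So $\widetilde\nabla f=\nabla f+f\,\widetilde\nabla1\ge\nabla f$. Finally, for $q\ge0$ we have $q\widetilde\nabla f\le\widetilde\nabla(qf)$, and $\Lambda(\widetilde\nabla(qf))=\Lambda(\Theta qf)$ by \eqref{eq:Lambda}.
\end{proof}

\section{The error term}\label{sec:error}

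\subsection{Comparison of $H_1$ with $H_0$}

Nothing in this subsection depends on $k$ or $\mu$. We work with series in $u^{-1}$, where $u=H_0(z)$ and $z=Z_0(u)$. A prime denotes $d/du$. Put
\[
J=\frac1{Z_0'}=\frac1{1-\sum_aaR_{a+1}u^{-a-1}},\qquad \zeta=\frac Ju=\frac{d\log u}{dz},\qquad b=\frac uz=\frac1{1+\sum_aR_{a+1}u^{-a-1}} .
\]
The operator $\nabla=-J\,d/du$ preserves nonnegativity and raises the excess by one. We have $|b|\le J$ and $|bZ_0'|\le2J$. Call $f$ \emph{tame} if, for some constant $C$,
\[
|f|\le\sum_{n\ge0}C^{n+1}\nabla^n\zeta .
\]

\begin{Proposition}\label{prop:local}
Let $P=H_1(z+\frac12)$. Then $\log(P/u)$ is tame, and there is a tame series $f$ such that
\[
\log\frac Pu=\frac d{dz}\Big(\frac12\log z+bf\Big).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: majorants.} Put $\ms m_n=\zeta^{-1}\nabla^n\zeta$. Then
\[
\ms m_0=1,\qquad \ms m_1=\zeta+J^2Z_0'',\qquad \ms m_{n+1}=\nabla\ms m_n+\ms m_1\ms m_n .
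\]
So $\ms m_n$ is nonnegative and has excess exactly $n$, and $\nabla\ms m_n\le\ms m_{n+1}$. The Leibniz rule for $\nabla^i(\zeta\ms m_j)$ gives $\ms m_i\ms m_j\le\ms m_{i+j}$.

For $A(s)=\sum_nA_ns^n$ with $A_n\ge0$, write $f\ll A$ if $|f|\le\sum_nA_n\ms m_n$. This relation respects sums and products, and $f\ll A$ implies $bf'\ll sA$. Let $\cG$ be the ring of all $f$ with $f\ll A$ for some convergent $A$. If $|f|\le2\zeta$, then all elements of $f\cG$ are tame.

Since $b'=-b^2(Z_0/u)'$, we have $|b'|\le J^2Z_0''$. Therefore each of
\[
b',\qquad bZ_0''/Z_0',\qquad \ms y:=1/z=b/u,\qquad \ms w:=bZ_0'/z=\ms y-b'
\]
is $\ll s$. Let $\chi$ be $Z_0'$ or $bZ_0'$, so that $b\chi'/\chi\ll2s$. For $f\ll A$, the series $T_j=\chi^{-1}b^j(\chi f)^{(j)}$ satisfy
\[
T_{j+1}=bT_j'+(b\chi'/\chi-jb')T_j,
\]
so $T_j\ll j!\,(3s)^jA$. By Taylor's formula, if $f,\alpha\ll A$, then
\begin{equation}\label{eq:shift}
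\frac{(\chi f)(u+b\alpha)}{\chi(u)}-f\ll\frac{3sA^2}{1-3sA}.
\end{equation}

\emph{Step 2: a fixed point system.} Define $\ms n$ by $Z_1(u)=z+\frac12-bZ_0'\,\ms n$. Then $\ms n\in\cO$ by Lemma~\ref{lem:odd}. For a power series $\alpha$ in $u^{-1}$ we have $Z_1(u+b\alpha)=z+\frac12+bZ_0'\,\ms k(\alpha)$, where
\[
\ms k(\alpha)=\alpha\int_0^1\frac{Z_0'(u+\sigma b\alpha)}{Z_0'(u)}\,d\sigma-\frac{(bZ_0'\ms n)(u+b\alpha)}{(bZ_0')(u)}=:\alpha-\ms n+\ms r(\alpha).
\]
By \eqref{eq:shift}, $\alpha,\ms n\ll A$ implies $\ms r(\alpha)\ll6sA^2/(1-3sA)$. Now put
\[
\check Z=uX(-u)=2z-Z_1(u),\qquad \ms d=z/\check Z,\qquad \tilde u=u+u/\check Z=u+b\ms d,
\]
and define $\ms e$ by $P=u+b\ms e$. Equation \eqref{eq:sym} at $-u$ says that $X(\tilde u)=X(-u)$. Hence $Z_1(\tilde u)=\check Z+1$, that is, $\ms k(\ms d)=\ms n$. The definition of $P$ says that $\ms k(\ms e)=0$. We obtain
\[
\ms d=1+(\tfrac12\ms y-\ms w\ms n)\ms d,\qquad 2\ms n=\ms d+\ms r(\ms d),\qquad \ms e=\ms n-\ms r(\ms e).
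\]
Iteration shows that $\ms d,\ms e\in\cO$. The parts of excess $N$ of $(\frac12\ms y-\ms w\ms n)\ms d$, $\ms r(\ms d)$ and $\ms r(\ms e)$ depend only on the parts of $\ms d,\ms n,\ms e$ of excess less than $N$. By induction on $N$ we get $\ms d,\ms n,\ms e\ll A$, where $A$ solves
\[
A=1+s(1+A)A+\frac{12sA^2}{1-3sA}.
\]
This series converges by the implicit function theorem, so $\ms d,\ms n,\ms e\in\cG$. Since $|\ms y|\le\zeta$, the series $\log(P/u)=\log(1+\ms y\ms e)\in\ms y\cG$ is tame.

\emph{Step 3: the primitive.} Put
\[
\Psi=\frac12\log\check Z+\frac12\int_u^{\tilde u}Z_1(y)\frac{dy}y+\int_u^P\Big(z+\frac12-Z_1(y)\Big)\frac{dy}y .
\]
We have $X(\tilde u)\,d\tilde u=(\check Z+1)\,du/u-d\log\check Z$. So the differential of the first two terms is $(z+\frac12-Z_1(u))\,du/u$. It follows that $d\Psi=\log(P/u)\,dz$.

The substitution $y=u+b\alpha$ turns $\Psi-\frac12\log z$ into
\[
-\frac12\log\ms d+\frac12\Big(z+\frac12\Big)\log(1+\ms y\ms d)+\frac{\ms w}2\int_0^{\ms d}\frac{\ms k(\alpha)\,d\alpha}{1+\ms y\alpha}-\ms w\int_0^{\ms e}\frac{\ms k(\alpha)\,d\alpha}{1+\ms y\alpha}.
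\]
Both integrals lie in $\cG$, because $\sigma\ms d,\sigma\ms e\ll A$ for $0\le\sigma\le1$. Let $I=\ms y\cG+\ms w\cG$. Since $\ms d\in1+I$ and $z\ms y=1$, the whole expression lies in $\frac12+I$. Finally, $\ms y/b=1/u$ and $\ms w/b=bZ_0'/u$ are at most $2\zeta$ in absolute value. So every element of $I$ is $b$ times a tame series.
\end{proof}

\subsection{Estimates at the endpoints}

We return to the variable $x$. For a series $f$ in $u^{-1}$, write $f_\pm=f(u_\pm)$ and $\Delta f=f_+-f_-$. The letter $\cU$ denotes a convergent power series in $\Theta$ and $Y$ whose coefficients are nonnegative and independent of $k$ and $\mu$. It may change at each occurrence. We write $\cU_0$ for such a series with no constant term.

\begin{Lemma}\label{lem:tame}
If $f$ is a fixed tame series, then $\Delta f/\Theta\lesssim\cU$ and $Vf_\pm\lesssim\cU_0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:upm}, we have $|u_\pm^{-n}|\le u_-^{-n}$ and $(u_-^{-n}-u_+^{-n})/\Theta\ge0$. Also $\zeta_--\zeta_+=\nabla\Theta$. Lemma~\ref{lem:ibp} therefore gives
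\[
\Big|\frac{\Delta f}\Theta\Big|\le\sum_nC^{n+1}\widetilde\nabla^{n+1}1\lesssim\sum_nC^{n+1}\Theta^{n+1},\qquad |f_\pm|\le\sum_nC^{n+1}\nabla^n\zeta_-\lesssim\cU\zeta_- .
\]
By \eqref{eq:upm} again, $\zeta_-=\nabla\log(u_-^{-1})=\nabla\log x+(\Theta/2+\gamma)\widetilde\nabla1$. Lemma~\ref{lem:ibp} now gives
\[
V\zeta_-\le(1+V\Theta\,\cU)\,\widetilde\nabla1\lesssim\Theta+Y\cU.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:z}
We have $|1/(xz_\pm)|\le V\cU$, $|b_\pm|\le V\cU$ and $|\Delta b/\Theta|\le V^2\cU$.
\end{Lemma}

\begin{proof}
By \eqref{eq:xz} and Lemma~\ref{lem:rho}, we have $|xz_\pm-1|\le\rho+S$ with $S=|\gamma|+\Theta^2\rho+kx/2$. Since $VS\le Y\cU+\Theta/2$, we get
\[
\Big|\frac1{xz_\pm}\Big|\le\frac1{1-\rho-S}=\frac V{1-VS}\le V\cU .
\]
The other two bounds follow from $(1+\rho)V\le2V$ and the identities
\[
b_\pm=\frac1{p(\mp\Theta)\,xz_\pm},\qquad \frac{\Delta b}\Theta=\frac{v-kb_-}{\Theta z_+}=\frac{1-(1-\rho)b_-}{xz_+}.\qedhere
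\]
\end{proof}

\subsection{Proof of the main theorem}

Let $t\in\{0,1\}$, and define $\delta$ by
\[
\prod_{|j|\le(k-1)/2}H_t\big(z+j+\tfrac t2\big)=e^{L+\delta}.
\]
By \eqref{eq:Frob} and translation invariance,
\begin{equation}\label{eq:split}
k\,[R_\mu]F_{k,t}=M-\Lambda\Big(\frac{e^\delta-1}\Theta\Big).
\end{equation}
The midpoint Euler--Maclaurin formula is the identity of formal series
\[
\sum_{|j|\le(k-1)/2}G(z+j)=\int_{z_-}^{z_+}G+\sum_{n\ge1}\beta_n\big(G^{(2n-1)}(z_+)-G^{(2n-1)}(z_-)\big),
\]
where $\sum_n\beta_ny^{2n}=(y/2)/\sinh(y/2)$ and $|\beta_n|\le1$. Apply it to $G(z)=\log H_t(z+\frac t2)$, using Proposition~\ref{prop:local} when $t=1$. The result is
\[
\delta=\frac t2\log\Big(1+\frac k{z_-}\Big)+\Delta(bf_1)+\Delta f_2,
\]
where $f_1$ and $f_2=\sum_{n\ge1}\beta_nG^{(2n-1)}$ are tame and independent of $k$ and $\mu$.

We claim that
\begin{equation}\label{eq:delta}
\delta\lesssim\cU_0,\qquad \delta/\Theta\lesssim V\cU .
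\end{equation}
By Lemma~\ref{lem:z}, we have $|k/z_-|\le kxV\cU=\Theta\,\cU$ and $|k/(z_-\Theta)|=|(1-\rho)/(xz_-)|\le V\cU$. This deals with the logarithm. For the other terms, the first bound in \eqref{eq:delta} follows from $|b_\pm|\le V\cU$ and $V(f_i)_\pm\lesssim\cU_0$. The second follows from Lemmas~\ref{lem:tame} and~\ref{lem:z} and the identity $\Delta(bf_1)=b_+\Delta f_1+(f_1)_-\Delta b$.

By \eqref{eq:delta}, $(e^\delta-1)/\Theta\lesssim V\cU$. Only odd powers of $\Theta$ in $\cU$ contribute to $\Lambda(V\cU)$, and $\Theta^2\le Y$. Hence, for an absolute constant $C_1$,
\[
\Big|\Lambda\Big(\frac{e^\delta-1}\Theta\Big)\Big|\le\sum_{N\ge0}C_1^{N+1}\Lambda(V\Theta Y^N).
\]
Since $\Theta\,\cD V\le V\cD\Theta$, we have $\cD(V\Theta Y^N)\le(3N+2)VY^N\cD\Theta$. By \eqref{eq:Lambda}, Lemma~\ref{lem:small} and \eqref{eq:M},
\[
\Lambda(V\Theta Y^N)\le(3N+2)\Big(\frac{72g}k\Big)^{N+1}M .
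\]
If $g/k$ is below a suitable absolute constant, we can sum over $N$, and \eqref{eq:split} gives
\[
k\,[R_\mu]F_{k,t}=M\big(1+O(g/k)\big)\qquad(t=0,1)
\]
with an absolute implied constant. The number $M$ is positive and does not depend on $t$. Theorem~\ref{thm:main} now follows from \eqref{eq:coeff}. \qed

\section{Fixed monomials}\label{sec:fixed}

\subsection{Factorial series}

Fix $t\in\{0,1\}$ and put $B(z)=H_t(z)/z=1+O(z^{-2})$. Let $\Pi(z)=1+O(z^{-1})$ be the unique formal solution of $\Pi(z)=B(z)\Pi(z+1)$. Since $B(t-z)=B(z)$, uniqueness gives $\Pi(z)\Pi(t+1-z)=1$. With $z^{\overline n}=z(z+1)\cdots(z+n-1)$, the product in \eqref{eq:Frob} is therefore $z^{\overline k}\,\Pi(z)\Pi(t+1-k-z)$. Expand
\[
\Pi(z)=\sum_{n\ge0}\frac{e_n}{z^{\overline n}},\qquad \Pi(z+t)=\sum_{n\ge0}\frac{\tilde e_n}{z^{\overline n}} .
\]
The quotient $z^{\overline k}/\big(z^{\overline i}\,(1-k-z)^{\overline j}\big)$ is a polynomial if $i+j\le k$, and is $O(z^{-2})$ if $i+j\ge k+2$. Hence
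\begin{equation}\label{eq:hook}
kF_{k,t}=-\sum_{i+j=k+1}(-1)^je_i\tilde e_j .
\end{equation}

\subsection{Borel transforms}

For $f=\sum_{n\ge0}f_nz^{-n}$ with real coefficients, put $\hat f(\theta)=\sum_{n\ge1}f_n\theta^{n-1}/(n-1)!$. Let $\cB_d$ be the space of $f$ with the following two properties. First, $\hat f$ extends holomorphically to the strip $|\operatorname{Im}\theta|<\pi$. Second, as $\operatorname{Re}\theta\to+\infty$ in any narrower strip, $\hat f$ is a polynomial of degree less than $d$ plus a remainder which is $O(e^{-\sigma\operatorname{Re}\theta})$ for every $\sigma<1$.

Let $Tf(z)=f(z+1)$. On series without constant term, $f\mapsto\hat f$ turns products into convolutions along $[0,\theta]$. It turns $d/dz$ and $T$ into multiplication by $-\theta$ and $e^{-\theta}$, and multiplication by $z$ into $d/d\theta$. Therefore
\[
\cB_d\cB_{d'}\subset\cB_{d+d'},\qquad \tfrac d{dz}\cB_d\subset\cB_{d+1},\qquad T\cB_d\subset\cB_0,\qquad (1+T)^{-1}\cB_0\subset\cB_0 .
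\]
By Cauchy's estimate, $zf\in\cB_0$ whenever $f\in\cB_0$ has no constant term.

\begin{Lemma}\label{lem:borel}
For each nonempty partition $\nu$ into even parts there is $d_\nu>0$, independent of $t$, such that
\[
[R_\nu]T\Pi\in\cB_0,\qquad [R_\nu]\Pi\in-2^{t\ell(\nu)}d_\nu z^{-|\nu|}+\cB_{|\nu|-1}.
\]
\end{Lemma}

\begin{proof}
Put $c_\pm(z)=X(\pm z)-1$ and $S_t(z)=Z_t(z)-z$, so that $c_++c_-=2S_0/z$. By \eqref{eq:sym}, $c_-(z)=c_+\big(z+1-\frac{c_-}{1+c_-}\big)$. Taylor's formula gives
\[
(1+T)c_-=T\Big(\frac{2S_0}z\Big)+\sum_{j\ge1}\frac1{j!}\Big(\frac{-c_-}{1+c_-}\Big)^jTc_+^{(j)} .
\]
The series $c_\pm$ vanish when all cumulants do. So induction on $\ell(\nu)$ shows that $[R_\nu]c_-\in\cB_0$. Since $S_1=2S_0-zc_-$, we obtain
\[
[R_\nu](S_t-2^tS_0)\in\cB_0\subset\cB_{|\nu|-2},\qquad [R_\nu]S_0\in\mathbb R\,z^{1-|\nu|}\subset\cB_{|\nu|-1}.
\]
Insert this in the Lagrange inversion formula
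\[
B=1-\frac1z\sum_{j\ge1}\frac1{j!}\Big(-\frac d{dz}\Big)^{j-1}S_t^{\,j}.
\]
We get $[R_\nu]B\in-2^{t\ell(\nu)}d_\nu z^{-|\nu|}+\cB_{|\nu|-1}$, where $d_\nu>0$ comes from the term $S_0^{\ell(\nu)}$.

The transform of $\log T\Pi$ is that of $\log B$ divided by $e^\theta-1$. There is no pole at $\theta=0$, because $\log B=O(z^{-2})$. So the coefficients of $\log T\Pi$, and hence those of $T\Pi$, lie in $\cB_0$. The identity $\Pi=B\cdot T\Pi$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Put $s=1-e^{-\theta}$, which maps the strip onto $\mathbb C\setminus[1,\infty)$. The transform of $1/z^{\overline n}$ is $s^{n-1}/(n-1)!$, so $e_n=(n-1)!\,[s^{n-1}]\hat\Pi$.

We use two facts from singularity analysis \cite[Chapter~VI]{FS}. First, $[s^n]\theta^d\sim d(\log n)^{d-1}/n$ for $d\ge1$. Second, suppose that a function is holomorphic in $\mathbb C\setminus[1,\infty)$ and is $O(|1-s|^{1/2})$ as $s\to1$ in every sector $|\arg(1-s)|\le\pi-\varepsilon$. Then its coefficients are $O(n^{-3/2})$. Lemma~\ref{lem:borel} therefore gives
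\[
[R_\nu]e_n\sim-2^{t\ell(\nu)}d_\nu\,(n-2)!\,\frac{(\log n)^{|\nu|-2}}{(|\nu|-2)!}.
\]
For $t=0$ we have $\tilde e_n=e_n$. For $t=1$ we have $[R_\nu]\tilde e_n=o((n-2)!)$.

The terms of \eqref{eq:hook} with $i,j\ge1$ thus contribute
\[
O\Big((\log k)^{|\mu|}\sum_{i+j=k+1,\ i,j\ge1}\frac{i!\,j!}{i^2j^2}\Big)=O\big((k-2)!\,(\log k)^{|\mu|}\big)
\]
to the coefficient of $R_\mu$. This is negligible compared with the contribution of $-e_{k+1}-\tilde e_{k+1}$. Hence
\[
[R_\mu]F_{k,0}\sim2d_\mu\,(k-2)!\,\frac{(\log k)^{|\mu|-2}}{(|\mu|-2)!},\qquad [R_\mu]F_{k,1}\sim2^{m-1}[R_\mu]F_{k,0},
\]
and the theorem follows from \eqref{eq:coeff}. \qed

\begin{thebibliography}{99}

\bibitem{Biane} P.~Biane, Characters of symmetric groups and free cumulants, in \emph{Asymptotic Combinatorics with Applications to Mathematical Physics}, Lecture Notes in Math. 1815, Springer, 2003, 185--200.

\bibitem{Biane2} P.~Biane, On the formula of Goulden and Rattan for Kerov polynomials, arXiv:math/0512467.

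\bibitem{CFF} G.~Chapuy, V.~F\'eray, \'E.~Fusy, A simple model of trees for unicellular maps, \emph{J.~Combin. Theory Ser.~A} 120 (2013), 2064--2092, arXiv:1202.3252.

\bibitem{DFS} M.~Do{\l}\k{e}ga, V.~F\'eray, P.~\'Sniady, Explicit combinatorial interpretation of Kerov character polynomials as numbers of permutation factorizations, \emph{Adv. Math.} 225 (2010), 81--120, arXiv:0810.3209.

\bibitem{DS} M.~Do{\l}\k{e}ga, P.~\'Sniady, Asymptotics of characters of symmetric groups: structure of Kerov character polynomials, \emph{J.~Combin. Theory Ser.~A} 119 (2012), 1174--1193, arXiv:0911.1038.

\bibitem{Feray} V.~F\'eray, Combinatorial interpretation and positivity of Kerov's character polynomials, \emph{J.~Algebraic Combin.} 29 (2009), 473--507, arXiv:0710.5885.

\bibitem{FS} P.~Flajolet, R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GR} I.P.~Goulden, A.~Rattan, An explicit form for Kerov's character polynomials, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3669--3685.

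\bibitem{M} S.~Matsumoto, A spin analogue of Kerov polynomials, \emph{SIGMA} 14 (2018), 053, arXiv:1803.01121.

\bibitem{MS} S.~Matsumoto, P.~\'Sniady, Linear versus spin: representation theory of the symmetric groups, \emph{Algebr. Comb.} 3 (2020), 249--280, arXiv:1811.10434.

\end{thebibliography}

\end{document}
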